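\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\tC}{\tilde{\mathcal C}}
\newcommand{\Xs}{X_{\mathrm{sing}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[On hypersurfaces with many $k$-planes]{On the maximal dimension of families of $k$-planes on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $n\geq 2k+1$ and $d\geq 3$ we determine the largest dimension of the Fano scheme of $k$-planes on a smooth hypersurface of degree $d$ in $\PP^n$, up to an error $O_k(nd^{-1/(k+1)})$. To this accuracy the Fermat hypersurface is extremal. We also show that the bound proposed by Beheshti and Starr for $n\leq d+2k-2$ holds exactly for $n$ up to order $d^{\lfloor k/2\rfloor}$. For $k=2a$ it holds up to $n=(2-o(1))d^a/a!$, and this is asymptotically optimal.
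\end{abstract}
\maketitle

\section{Introduction}

The ground field $K$ is algebraically closed of characteristic zero, and $k\geq 1$, $d\geq 3$, $n\geq 2k+1$ are integers. Throughout, $X\subset\PP^n$ is a hypersurface of degree $d$, $\FF_k(X)$ is its Fano scheme of $k$-planes, and $B\subset \FF_k(X)$ is an irreducible closed subvariety. We write $X_B$ for the union of the members of $B$, and $\tC_x$ for the union of those passing through a point $x\in X_B$.

Let $D(n,d,k)$ be the maximum of $\dim\FF_k(X)$ over all smooth $X$. Put
$$
\beta=\begin{cases}\frac12(k+1)(n-2k-1)& n\text{ odd},\\[2pt] \frac12(k+1)(n-2k-2)+1& n\text{ even},\end{cases}
$$
$$
\varphi_i=(i+1)(n-2k+i)-\binom{d+i}{i},\qquad \Phi=\max\{\beta,\varphi_0,\dots,\varphi_k\}.
$$
The number $\beta$ counts $k$-planes in linear spaces of dimension $\lfloor\frac{n-1}2\rfloor$ on $X$. The number $\varphi_i$ counts $k$-planes through the vertex of a cone over a hypersurface in $\PP^{n-2(k-i)}$, and $\varphi_k$ is the expected dimension of $\FF_k(X)$. The Fermat hypersurface has $\dim \FF_k(X)\geq\Phi$, see Lemma~\ref{fermat}. This suggests:

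\begin{question}\label{ques}
Is $D(n,d,k)=\Phi$?
\end{question}

For $k=1$ and $d\leq n$ this is the Debarre--de Jong conjecture. Landsberg and Tommasi \cite{LT} proposed to prove it by showing that, when $B$ is too large, every cone $\tC_x$ meets the singular locus $\Xs$. They did so when the tangent space to $B$ gives rise to a single vector bundle. Yu \cite{Yu} recently settled Question~\ref{ques} for lines.

For $k\geq 2$, earlier work concerns the two ends of the range of $n$. Beheshti and Riedl \cite{BR} proved $D=\varphi_k$ for $n\geq 2\binom{d+k-1}{k}+k$. Beheshti and Starr asked whether $D=\beta$ for $n\leq d+2k-2$ (see \cite[Question 1.3]{Beh} and \cite[\S1]{BR}), and Beheshti \cite{Beh} proved this for $k\geq (n-1)/4$.

Our first result answers Question~\ref{ques} asymptotically in the whole range, in the form proposed in \cite{LT}.

\begin{theorem}\label{thmA}
There is a constant $C_k$, depending only on $k$, such that if
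$$\dim B>\Phi+C_k\,n\,d^{-1/(k+1)},$$
then $\tC_x\cap\Xs\neq\emptyset$ for all $x\in X_B$. Consequently
$$\Phi\leq D(n,d,k)\leq \Phi+C_k\,n\,d^{-1/(k+1)}.$$
\end{theorem}

For instance, fix $0\leq i<k$ and let $n/d^i\to\infty$ and $n/d^{i+1}\to0$. Then $D(n,d,k)\sim\max\{i+1,\frac{k+1}2\}\,n$.

Our second result has no error term.

\begin{theorem}\label{thmB}
Let $k\geq2$. There are constants $C'_k,c_k>0$ with the following property. Assume that either
\begin{enumerate}
\item $k=2a$ and $n\leq 2\bigl(1-C'_k\,d^{-1/(a+1)}\bigr)\,d^a/a!$, or
\item $k=2a+1$ and $n\leq c_k\,d^{\,a+1/(a+2)}$.
\end{enumerate}
If $\dim B>\beta$, then $\tC_x\cap\Xs\neq\emptyset$ for all $x\in X_B$. In particular $D(n,d,k)=\beta$. If $X$ is smooth and $\dim B=\beta$, then every member of $B$ lies in a linear subspace of $X$ of dimension $\lfloor\frac{n-1}{2}\rfloor$.
\end{theorem}

For $k=2a$ we have $\varphi_a>\beta$ as soon as $n\geq 2\binom{d+a}{a}$, so both the exponent and the leading constant in (1) are optimal. For $k=2a+1$ we have $\varphi_{a+1}>\beta$ as soon as $n\geq\binom{d+a+1}{a+1}$, and a gap remains between this value and (2). In that gap, and in the rest of the intermediate range, we obtain only the estimate of Theorem~\ref{thmA} and not the equality asked for in Question~\ref{ques}.

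\subsection{Overview}
Choose points $x_0,\dots,x_k$ spanning a general member of $B$, one after another. Given the earlier points, $x_j$ moves in an affine cone $Z_j$ of some dimension $\sigma_j$, and $\dim B=\sum\sigma_j-(k+1)^2$. We study these cones in \S\ref{cones}. If they avoid $\Xs$, the $\sigma_j$ satisfy two inequalities, which we state in \S\ref{bounds} and combine into an explicit bound, Theorem~\ref{master}.

The first inequality compares $\sigma_j$ with $\sigma_{j-1}$. For $j=1$ it is Yu's. Its proof in \S\ref{first} combines Yu's determinant computation, the tangency argument of Beheshti and Riedl, and a vanishing theorem.

The second inequality is the main new point. It says that when $n$ is small compared with $d^j$, the dimension of $Z_j$ can hardly exceed the codimension of $X_B$. To prove it we estimate, in two ways, the higher Segre numbers of a subbundle of the conormal bundle of $X_B$ along $Z_j$. The gradient of $X$ forces them to grow like powers of $d-1$. On the other hand, the motion of the planes describes the subbundle by generators and equations of low degree. This is carried out in \S\ref{segre} and \S\ref{second}. The theorems are deduced in \S\ref{proofs}.

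\section{The cones of $B$ and their tangent spaces}\label{cones}

Write $\PP^n=\PP W$, $N=n+1$ and $m=d-1$. Let $P$ be an equation of $X$ and let
$$g\colon W\to W^*,\qquad g(y)=dP_y.$$
This map is homogeneous of degree $m$, and its zero set in $\PP W$ is $\Xs$.

For $0\leq j\leq k$, let $Y_j\subset W^{j+1}=\Hom(K^{j+1},W)$ be the set of tuples of vectors lying in a common member of $B$. It is closed and irreducible, being the image of a vector bundle over $B$ under a proper map. Composition with any linear map $K^{i+1}\to K^{j+1}$ sends $Y_j$ into $Y_i$. In particular $GL_{j+1}$ acts on $Y_j$. Let $Y_{-1}$ be a point. Forgetting the last vector gives a surjection $Y_j\to Y_{j-1}$, and we put $\sigma_j=\dim Y_j-\dim Y_{j-1}$. Then
\begin{equation}\label{sum}
\dim B+(k+1)^2=\sigma_0+\cdots+\sigma_k,\qquad \sigma_0=\dim X_B+1.
\end{equation}

Fix a general point $(x_0,\dots,x_k)\in Y_k$, and put $E_j=\la x_0,\dots,x_j\ra$ and $E_{-1}=0$. The $x_j$ are independent. By generic smoothness, both $Y_j$ and the map $Y_j\to Y_{j-1}$ are smooth at $(x_0,\dots,x_j)$. Let $Z_j\subset W$ be the unique irreducible component through $x_j$ of the fiber over $(x_0,\dots,x_{j-1})$. It has dimension $\sigma_j$, and $Z_0$ is the affine cone over $X_B$. Any open condition on $Y_j$ that holds at $(x_0,\dots,x_j)$ also holds at $(x_0,\dots,x_{j-1},y)$ for general $y\in Z_j$.

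\begin{lemma}\label{nested}
For $1\leq j\leq k$, the variety $Z_j$ is a cone, it is stable under translation by $E_{j-1}$, and $E_j\subset Z_j\subset Z_{j-1}$. Moreover $\PP Z_j\subset\tC_{[x_0]}$. In particular $\sigma_0\geq\cdots\geq\sigma_k\geq k+1$.
\end{lemma}

\begin{proof}
The connected group of maps $y\mapsto cy+x$, with $c\in K^*$ and $x\in E_{j-1}$, preserves the fiber and hence its component $Z_j$. As $Z_j$ is closed, it contains $E_j$. Next, $Z_j$ is an irreducible subset of the fiber of $Y_{j-1}$ over $(x_0,\dots,x_{j-2})$ and contains $x_{j-1}$, so it lies in $Z_{j-1}$. Finally, each $y\in Z_j$ lies in a member of $B$ together with $x_0$.
\end{proof}

Fix $1\leq j\leq k$. For general $y\in Z_j$, put $E=E_{j-1}\oplus Ky$, and let $\alpha\in E^*$ vanish on $E_{j-1}$ with $\alpha(y)=1$. Let
$$T'\subset\Hom(E_{j-1},W),\qquad T(y)\subset \Hom(E,W)$$
be the tangent spaces to $Y_{j-1}$ at $(x_0,\dots,x_{j-1})$ and to $Y_j$ at $(x_0,\dots,x_{j-1},y)$. Part (3) below is the usual description of tangent vectors to a Fano scheme, as in \cite[\S2]{LT}.

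\begin{proposition}\label{tangent}
Let $y\in Z_j$ be general.
\begin{enumerate}
\item The restriction $T(y)\to T'$ is surjective, with kernel $\alpha\otimes T_yZ_j$.
\item $\{s(y)\mid s\in T(y)\}=T_yZ_0$.
\item $\la g(z),s(z)\ra=0$ for all $s\in T(y)$ and $z\in E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) expresses the smoothness of $Y_j\to Y_{j-1}$. Part (2) is generic smoothness for the surjection $Y_j\to Y_0$ given by the last vector. For (3), differentiate the identities $P(\sum c_iz_i)=0$, which hold for all $(z_0,\dots,z_j)\in Y_j$ and $c_i\in K$.
\end{proof}

For $j=1$ the next statement is due to Yu \cite[\S2 and \S4]{Yu}, and the proof is the same in general.

\begin{proposition}\label{conormal}
Let $r=N-\sigma_{j-1}$. There exist a smooth projective variety $\tilde Z$, a birational morphism $\tilde Z\to\PP Z_j$, an integer $\ell\leq\sigma_{j-1}-\sigma_j$ and a section
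$$\omega\in H^0(\tilde Z,\Lambda^rW^*\otimes\cO(\ell))$$
whose value at a general point $[y]$ spans $\Lambda^r(T_yZ_{j-1})^\perp$.
\end{proposition}

\begin{proof}
The variety $\PP Z_j$ is a cone with vertex $[x_{j-1}]$. Let $C$ be a resolution of its base and let $\tilde Z\to C$ be the associated $\PP^1$-bundle. It has a section $C_0$ that is contracted to the vertex.

Since $Z_{j-1}$ is smooth at $x_{j-1}$, the rule $y\mapsto \Lambda^r(T_yZ_{j-1})^\perp$ defines a rational map $\tilde Z\dashrightarrow\PP(\Lambda^rW^*)$, which is regular near $C_0$ and constant on $C_0$. It is given by a section $\omega$ of $\Lambda^rW^*\otimes\cL$, for some line bundle $\cL$, that vanishes only on the indeterminacy locus. Both $\cL$ and $\cO(1)$ are trivial on $C_0$, and $\operatorname{Pic}\tilde Z=\operatorname{Pic}C\oplus\mathbb Z\,\cO(1)$. Hence $\cL=\cO(\ell)$ for some $\ell$. The indeterminacy locus has codimension at least two, so $\ell$ is the degree of the map on a general ruling $z_c=x_{j-1}+cy$.

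Let $T''=\{s\in T(y)\mid s(E_{j-2})=0\}$. Differentiating the map
$$Y_j\to Y_{j-1},\qquad (v_0,\dots,v_j)\mapsto(v_0,\dots,v_{j-2},v_{j-1}+cv_j)$$
shows that $T''(z_c)\subset T_{z_c}Z_{j-1}$ for $c$ in a neighborhood of $0$. Equality holds for $c=0$ by Proposition~\ref{tangent}(1), and therefore for general $c$. Also $\alpha\otimes T_yZ_j\subset T''$, so $T''(z_c)$ contains the fixed space $T_yZ_j$ when $c\neq0$. Thus, for general $c$, the space $T_{z_c}Z_{j-1}$ has a basis consisting of $\sigma_j$ constant vectors and $\sigma_{j-1}-\sigma_j$ vectors of degree at most one in $c$. This gives $\ell\leq \sigma_{j-1}-\sigma_j$.
\end{proof}

\section{How the cones bound the dimension of $B$}\label{bounds}

The points $x\in X_B$ for which $\tC_x$ meets $\Xs$ form a closed set, namely the union of the members of $B$ that meet $\Xs$. From now on we assume
\begin{equation}\label{star}
\tC_x\cap\Xs=\emptyset\quad\text{for some, and hence for general, }x\in X_B.
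\end{equation}
Then $g$ has no zero on $\PP Z_j$ for $j\geq1$. Put
$$
\theta_j=\binom{d+j-2}{j},\qquad \tau_j=\sigma_0+\sigma_j-N,\qquad u=\tau_0=2\dim X_B-(n-1).
$$
So $\tau_j$ is the amount by which $\dim Z_j$ exceeds the codimension of $X_B$ in $\PP^n$. We have $\tau_j\leq u\leq n-1$.

\begin{proposition}\label{propG}
Assume \eqref{star} and let $1\leq j\leq k$. If $\sigma_{j-1}+\sigma_j>N$, then $\sigma_{j-1}-\sigma_j\geq\theta_j$.
\end{proposition}

\begin{proposition}\label{propS}
Assume \eqref{star} and $u\geq0$. Then for $1\leq j\leq k$,
$$\tau_j\leq \frac{9j\,N^{1/j}}{m}\,u .$$
\end{proposition}

These are proved in \S\ref{first} and \S\ref{second}. Note that the second bound is proportional to $u$. This is what will allow us to avoid an error term in Theorem~\ref{thmB}. Set $\beta_0=\frac12(k+1)(n-2k-1)$, so that $\beta_0-\frac{k-1}2\leq\beta\leq\beta_0$.

\begin{theorem}\label{master}
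Assume \eqref{star}.
\begin{enumerate}
\item If $\sigma_0+\sigma_1\leq N$, then $\dim B\leq\beta$. If equality holds and $k\geq2$, every member of $B$ lies in a linear subspace of $X$ of dimension $\lfloor\frac{n-1}2\rfloor$.
\item If $\sigma_0+\sigma_1>N$, then $u\geq d$, and for every $1\leq i\leq k$,
\begin{equation}\label{mastereq}
\dim B\leq\beta_0+\Bigl(i-\frac{k-1}{2}+\eta_i\Bigr)u-\min\{u,\theta_i\},
\end{equation}
where $\eta_i=9k(k-i)N^{1/(i+1)}/m$.
\end{enumerate}
\end{theorem}

For $k=1$ this reads $\dim B\leq\max\{n-3,\,2\dim X_B-d-1\}$, which is the inequality of \cite[Theorem 1.4]{Yu}.

\begin{proof}
(1) Here $\sigma_j\leq\lfloor N/2\rfloor$ for all $j\geq1$. Hence
$$\textstyle\sum_j\sigma_j\leq N+(k-1)\lfloor N/2\rfloor=\beta+(k+1)^2,$$
and \eqref{sum} gives the bound. If equality holds and $k\geq2$, then $\sigma_1=\sigma_2=\lfloor N/2\rfloor$, so $Z_1=Z_2$. This cone is smooth at $x_1$ and stable under translation by $-x_1$. It is therefore smooth at the origin, and so it is linear. It contains $E_k$, which is a general member of $B$. The conclusion extends to all members because it is a closed condition.

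(2) By Proposition~\ref{propG}, $u=\tau_1+(\sigma_0-\sigma_1)\geq 1+\theta_1=d$. Since $\sigma_j=\frac12(N-u)+\tau_j$, equation \eqref{sum} becomes
$$\dim B=\beta_0-\tfrac{k+1}{2}\,u+\textstyle\sum_{j=0}^k\tau_j .$$
Proposition~\ref{propG} says that $\tau_{i-1}+\tau_i\leq u$ or $\tau_i\leq\tau_{i-1}-\theta_i$. As every $\tau_j$ is at most $u$, in both cases
$$\tau_0+\cdots+\tau_i\leq(i+1)u-\min\{u,\theta_i\}.$$
Proposition~\ref{propS} gives $\sum_{j>i}\tau_j\leq\eta_iu$.
\end{proof}

\section{Proof of Proposition~\ref{propG}}\label{first}

Expand
$$g(c_0x_0+\cdots+c_{j-2}x_{j-2}+y)=\sum_{|I|\leq m}c^Ih_I(y).$$
The map $h_I\colon W\to W^*$ is homogeneous of degree $m-|I|$, and $h_0=g$. There are $R=\binom{m+j-1}{j-1}$ of these maps, and their degrees add up to $Rm/j=\theta_j$. The following lemma is a variant of the tangency argument of Beheshti and Riedl \cite[Lemma 2.1 and \S3.3]{BR}.

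\begin{lemma}\label{rank}
Let $0\leq\rho<R$. The set of $y\in Z_j$ at which the $h_I(y)$ span a space of dimension at most $\rho$ has dimension at most $\rho$.
\end{lemma}

\begin{proof}
For $j=1$ this says that $g$ vanishes on $Z_1$ only at the origin. Let $j\geq2$. For $\mathbf z\in Y_{j-1}\subset\Hom(K^j,W)$ put
$$J(\mathbf z)=\{\la g\circ\mathbf z,w\ra\mid w\in W\}\subset S^m(K^j)^*.$$
For $\mathbf z=(x_0,\dots,x_{j-2},y)$, the span of the $h_I(y)$ has dimension $\dim J(\mathbf z)$.

Let $M$ be an irreducible component of the closed set $\{\mathbf z\mid \dim J(\mathbf z)\leq\rho\}$ that dominates $Y_{j-2}$. Since $(x_0,\dots,x_{j-2})$ is general, it suffices to show that $\dim M\leq \dim Y_{j-2}+\rho$. Let $\lambda$ be the last coordinate on $K^j$, and let $M^\circ\subset M$ be the constructible subset where $\lambda^m\notin J(\mathbf z)$. The connected group $GL_j$ preserves $M$. The $m$-th powers span $S^m(K^j)^*$, of which $J(\mathbf z)$ is a proper subspace. So $M^\circ$ is dense in every orbit, and hence in $M$. It remains to bound the general fiber of $M^\circ$.

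Let $(x_0,\dots,x_{j-2},y)\in M^\circ$. Any $w\in W$ that annihilates the $h_I(y)$ with $I\neq0$ also annihilates $g(y)$. Thus
$$g(y)=\sum_{I\in A}b_Ih_I(y)$$
for a set $A$ of at most $\rho$ nonzero multi-indices and some $b_I\in K$. Fix $A$ and the $b_I$. The right side has degree less than $m$ in $y$. So the equation has finitely many solutions in the affine cone over $\tC_{[x_0]}$, because a solution at infinity would be a zero of $g$ on $\tC_{[x_0]}$. Letting the $b_I$ vary, we see that the fiber has dimension at most $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propG}]
Put $r=N-\sigma_{j-1}$, so that $\sigma_j>r$. For $x\in E_{j-2}$ the function $y\mapsto P(x+y)$ vanishes on $Z_{j-1}$. Hence all $h_I(y)$ lie in $(T_yZ_{j-1})^\perp$, which has dimension $r$ for general $y\in Z_j$. If $r<R$, Lemma~\ref{rank} would give $\sigma_j\leq r$. So $p:=r-R\geq0$.

By Lemma~\ref{rank}, the $h_I$ are independent on $\PP Z_j$ outside a closed set of dimension at most $R-2$. A general linear space of codimension $R-1$ misses this set. Take $\tilde Z$, $\ell$ and $\omega$ from Proposition~\ref{conormal}, and let $Z'$ be a component of the preimage of this linear space in $\tilde Z$. By Bertini's theorem, $Z'$ is smooth of dimension $\sigma_j-R>p$ and contains a general point of $\tilde Z$. In particular $\cO(1)$ is nef and big on $Z'$. On $Z'$ the $h_I$ define an exact sequence of vector bundles
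$$0\to\cS=\bigoplus_I\cO(|I|-m)\to W^*\otimes\cO\to\cQ\to0,\qquad\det\cS=\cO(-\theta_j).$$
At a general point, the $r$-dimensional space defined by $\omega$ contains $\cS$. Therefore $\omega$ is a nonzero section of the subbundle
$$\det\cS\otimes\Lambda^p\cQ\otimes\cO(\ell)=\Lambda^p\cQ\otimes\cO(\ell-\theta_j)$$
of $\Lambda^rW^*\otimes\cO(\ell)$.

Suppose that $\ell<\theta_j$, and twist the Koszul resolution
$$0\to S^p\cS\to S^{p-1}\cS\otimes W^*\to\cdots\to\Lambda^pW^*\otimes\cO\to\Lambda^p\cQ\to0$$
by $\cO(\ell-\theta_j)$. All terms but the last become sums of bundles $\cO(-l)$ with $l>0$. By the Kawamata--Viehweg theorem \cite[Theorem 4.3.1]{Laz}, $H^q(Z',\cO(-l))=0$ for $q<\dim Z'$, and in particular for $q\leq p$. Hence $\Lambda^p\cQ\otimes\cO(\ell-\theta_j)$ has no nonzero sections, a contradiction. So $\theta_j\leq\ell\leq\sigma_{j-1}-\sigma_j$.
\end{proof}

\section{Segre numbers}\label{segre}

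Let $Z\subset\PP W$ be an irreducible variety of dimension $z$. Let $F\subset W^*\otimes\cO$ be a subbundle of rank $r\geq1$ over a dense open subset $Z^\circ\subset Z$, and let $\Gamma\subset Z\times\PP W^*$ be the closure of $\{(y,[v])\mid v\in F_y\}$. Denote by $H$ and $\zeta$ the hyperplane classes of the two factors. For $1\leq\tau\leq z$ define
$$s_\tau(F)=\frac{\zeta^{r-1+\tau}H^{z-\tau}\cdot\Gamma}{\deg Z}.$$

We use the following form of B\'ezout's theorem \cite[\S12.2]{Ful}. On a projective variety of dimension $q$, the number of isolated common zeros of sections of $q$ globally generated line bundles is at most the intersection number of those bundles.

\begin{lemma}\label{lower}
Suppose that $g$ has no zero on $Z$ and that $g(y)\in F_y$ for $y\in Z^\circ$. Then $s_\tau(F)\geq m^\tau$ for $1\leq\tau\leq z+1-r$.
\end{lemma}

\begin{proof}
Put $q=r-1+\tau$, so that $1\leq q\leq z$. Cutting $Z$ by $z-q$ general hyperplanes does not change $s_\tau(F)$, so we may assume $z=q$.

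Choose general $w_1,\dots,w_q\in W$. By Bertini's theorem, the equations $\la g(y),w_i\ra=0$ define a set $\Sigma\subset Z^\circ$ of exactly $m^q\deg Z$ points. At each of them $w_1,\dots,w_{r-1}$ are independent as linear forms on $F_y$. Indeed, the tuples $(y,w_1,\dots,w_q)$ satisfying the equations form an irreducible variety of dimension $qN$. Independence holds on a nonempty open subset of it, whose complement cannot dominate $W^q$.

Now consider on $\Gamma$ the equations
$$\la v,w_i\ra=0\quad(1\leq i\leq q),\qquad \la g(y),w_i\ra=0\quad(1\leq i\leq r-1).$$
For $y\in\Sigma$ the point $(y,[g(y)])$ is a solution. If $(y',[v])$ is a nearby solution, then $v$ and $g(y')$ both lie in the one-dimensional space $F_{y'}\cap\la w_1,\dots,w_{r-1}\ra^\perp$. So $[v]=[g(y')]$ and $y'\in\Sigma$. Our solutions are thus isolated, and
$$m^q\deg Z\leq\zeta^q(mH)^{r-1}\cdot\Gamma=m^{r-1}s_\tau(F)\deg Z.\qedhere$$
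\end{proof}

The opposite estimate is in the spirit of the bounds in \cite{CHS} for the degree of a rational map in terms of its syzygies. We write $[t^\tau]$ for the coefficient of $t^\tau$ in a power series.

\begin{lemma}\label{upper}
Let $f_1,\dots,f_\delta\colon W\to W^*$ be homogeneous polynomial maps of degrees $e_1,\dots,e_\delta\geq0$, whose values at a general point of $Z$ are independent. Let $(a_{il})$ be a $b\times\delta$ matrix of homogeneous polynomials with $\deg a_{il}=e_l+1$, of rank $b$ at a general point of $Z$. Suppose that for general $y$,
$$F_y=\Bigl\{\sum_lc_lf_l(y)\ \Big|\ \sum_la_{il}(y)c_l=0\text{ for }1\leq i\leq b\Bigr\}.$$
Then
$$s_\tau(F)\leq[t^\tau]\ \frac{(1+t)^b}{\prod_l(1-e_lt)}.$$
\end{lemma}

\begin{proof}
Let $\Pi\to Z$ be the bundle of lines in $\bigoplus_l\cO(-e_l)$, and let $\xi$ be the class of $\cO_\Pi(1)$. This bundle is globally generated because all $e_l\geq0$. The expressions $\sum_la_{il}c_l$ are sections of class $\xi+H$. For $w\in W$, the expressions $\sum_lc_l\la f_l,w\ra$ are sections of class $\xi$. After shrinking $Z^\circ$, the common zero set of the former over $Z^\circ$ is identified with $\Gamma|_{Z^\circ}$, and the latter cut out on it the hyperplanes of $\PP W^*$.

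Take $r-1+\tau$ general hyperplanes in $\PP W^*$ and $z-\tau$ general hyperplanes in $\PP W$. They meet $\Gamma$ in exactly $s_\tau(F)\deg Z$ points, all lying over $Z^\circ$. These points are isolated solutions of the corresponding system on $\Pi$. As $b+r=\delta$, we get
$$s_\tau(F)\deg Z\leq(\xi+H)^b\,\xi^{r-1+\tau}H^{z-\tau}=\sum_{i=0}^{\tau}\binom bi\xi^{\delta-1+\tau-i}H^{z-\tau+i}.$$
Finally, $\xi^{\delta-1+\nu}H^{z-\nu}=\deg Z\cdot[t^\nu]\prod_l(1-e_lt)^{-1}$ for $0\leq\nu\leq z$.
\end{proof}

\section{Proof of Proposition~\ref{propS}}\label{second}

We will apply both lemmas of \S\ref{segre} on $\PP Z_j$. The generators $f_l$ come from Lemma~\ref{span} and the equations from Lemma~\ref{equations}. We keep the notation of Proposition~\ref{tangent}. For $x\in E_{j-1}$ write
$$g(x+cy)=\sum_{i=0}^mc^ig_i(x,y),$$
so that $g_i$ has degree $i$ in $y$, and put $g_i=0$ for $i>m$. Let $e$ be the largest integer with $\binom{e+j}{j}\leq N$. Then $e^j\leq j!\,N$, so $e\leq jN^{1/j}$.

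We begin with a standard argument from the theory of generic initial ideals.

\begin{lemma}\label{borel}
Let $J$ be a space of forms of degree $m$ in $z_0,\dots,z_j$, and let $\nu\geq0$. If for every nonzero linear form $\lambda$ some nonzero element of $J$ is divisible by $\lambda^\nu$, then $\dim J\geq\binom{\nu+j}{j}$.
\end{lemma}

\begin{proof}
The spaces of a given dimension with this property form a closed $GL_{j+1}$-stable subset of a Grassmannian. By Borel's fixed point theorem, we may assume that $J$ is spanned by monomials and is stable under the operators $z_i\,\partial/\partial z_j$ for $i<j$. Then $J$ contains a monomial $z_j^\nu\mu$. Applying the operators shows that $J$ contains the product of $\mu$ with every monomial of degree $\nu$.
\end{proof}

\begin{lemma}\label{span}
For general $y\in Z_j$, the vector $g(y)$ lies in the span of the $g_i(x,y)$ with $i\leq e$ and $x\in E_{j-1}$.
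\end{lemma}

\begin{proof}
The space $J=\{\la g|_E,w\ra\mid w\in W\}\subset S^mE^*$ has dimension at most $N<\binom{e+1+j}{j}$. By Lemma~\ref{borel}, for some $\lambda\in E^*\setminus 0$ no nonzero element of $J$ is divisible by $\lambda^{e+1}$. The same then holds for general $\lambda$. So the constructible set of independent tuples in $Y_j$ for which it holds with $\lambda=\alpha$ is dense in the $GL_{j+1}$-orbit of each independent tuple. It is therefore dense in $Y_j$, and contains our general tuple.

If $w$ annihilates all $g_i(x,y)$ with $i\leq e$, then $\la g|_E,w\ra$ is divisible by $\alpha^{e+1}$, and hence is zero. In particular $\la g(y),w\ra=0$.
\end{proof}

Let $U=(T_{x_{j-1}}Z_{j-1})^\perp\subset W^*$. This space has dimension $N-\sigma_{j-1}$ and does not depend on $y$.

\begin{lemma}\label{equations}
Let $f\colon W\to W^*$ be either one of the maps $g_i(x,\cdot)$ with $x\in E_{j-1}$, or a constant map with value in $U$. For each $s'\in T'$ there is a homogeneous polynomial $a_{s',f}$ of degree $\deg f+1$, depending linearly on $s'$, such that
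$$\la f(y),s(y)\ra=a_{s',f}(y)$$
for general $y\in Z_j$ and every $s\in T(y)$ that restricts to $s'$.
\end{lemma}

\begin{proof}
By Proposition~\ref{tangent}(3), $\la g(x+cy),s'(x)+c\,s(y)\ra=0$ for all $c$. The coefficient of $c^{i+1}$ gives
$$\la g_i(x,y),s(y)\ra=-\la g_{i+1}(x,y),s'(x)\ra,$$
which settles the first case.

Now let $v\in U$ and put $\mathbf x=(x_0,\dots,x_{j-1})$. The space $T_{x_{j-1}}Z_{j-1}$ is the intersection of $T'$ with the last factor of $W^j$. So $U$ is the projection of $(T')^\perp$ to the last factor. Hence there is a polynomial $\psi$ vanishing on $Y_{j-1}$ whose differential $\partial\psi$ with respect to the last vector satisfies $\partial\psi(\mathbf x)=v$. For $(z_0,\dots,z_j)\in Y_j$ we have $\psi(z_0,\dots,z_{j-2},z_{j-1}+cz_j)=0$ for all $c$. Thus the function $\la\partial\psi(z_0,\dots,z_{j-1}),z_j\ra$ vanishes on $Y_j$. Its derivative along $s$ gives
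$$\la v,s(y)\ra=-\la (D_{s'}\partial\psi)(\mathbf x),y\ra,$$
where $D_{s'}$ is the derivative in the direction $s'$. The right side is linear in $y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propS}]
We may assume $\tau:=\tau_j\geq1$. Then
$$\sigma_{j-1}-\sigma_j\leq\sigma_0-\sigma_j=u-\tau\leq u.$$

For general $y\in Z_j$, let $V_y\subset W^*$ be spanned by $U$ and the $g_i(x,y)$ with $i\leq e$ and $x\in E_{j-1}$. Lemma~\ref{equations} with $s'=0$, together with Proposition~\ref{tangent}(1), shows that $V_y$ annihilates $T_yZ_j$. So
$$\dim V_y/U\leq\sigma_{j-1}-\sigma_j\leq u.$$
Choose maps $f_1,\dots,f_\delta$ whose values form a basis of $V_y$ for general $y$, by taking a basis of $U$ followed by at most $u$ of the maps $g_i(x,\cdot)$ with $i\leq e$.

Put $F_y=V_y\cap(T_yZ_0)^\perp$. It contains $g(y)$, by Lemma~\ref{span} and because $P$ vanishes on $Z_0$. Its dimension $r$ is at most $N-\sigma_0$, so $\tau\leq\sigma_j-r$. Lemma~\ref{lower}, applied on $\PP Z_j$, gives $s_\tau(F)\geq m^\tau$.

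By Proposition~\ref{tangent}(1),(2) and Lemma~\ref{equations}, a vector $\sum c_lf_l(y)$ lies in $F_y$ if and only if
$$\sum_la_{s',f_l}(y)\,c_l=0\qquad\text{for all }s'\in T'.$$
Since $V_y$ annihilates $T_yZ_j\subset T_yZ_0$, the generic rank $b$ of this system is at most $\sigma_0-\sigma_j\leq u$. Select $b$ generically independent equations and apply Lemma~\ref{upper}. We obtain
\begin{equation}\label{key}
m^\tau\leq s_\tau(F)\leq[t^\tau]\Bigl(\frac{1+t}{1-et}\Bigr)^{u}.
\end{equation}

Suppose $4e\leq m$. The series in \eqref{key} has nonnegative coefficients and converges at $t=2/m$. Using $(1-x)^{-1}\leq\exp(2x)$ for $0\leq x\leq\frac12$, we get
$$2^\tau\leq\Bigl(\frac{1+2/m}{1-2e/m}\Bigr)^u\leq\exp\Bigl(\frac{(2+4e)u}{m}\Bigr),$$
and so $\tau\leq(3+6e)u/m$. If $4e>m$, the last inequality holds because $\tau\leq u$. Finally, $3+6e\leq9jN^{1/j}$.
\end{proof}

\section{Proof of Theorems~\ref{thmA} and~\ref{thmB}}\label{proofs}

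The lower bound comes from the familiar linear spaces and cones on the Fermat hypersurface; compare \cite[\S3.1]{BR}.

\begin{lemma}\label{fermat}
If $X$ is the Fermat hypersurface, then $\dim\FF_k(X)\geq\Phi$.
\end{lemma}

\begin{proof}
For $0\leq h\leq (n-1)/2$, write the equation as $\sum_{l=1}^h(v_l^d-w_l^d)+P'$, where $P'$ defines a Fermat hypersurface $X'\subset\PP^{n-2h}$. Then $X$ contains the join of $X'$ with the $(h-1)$-plane $\{v=w\}$ in the span of the first $2h$ coordinate points.

Take $h=k-i$. Then $\varphi_i$ is the expected dimension of $\FF_i(X')$. If it is nonnegative, then $\FF_i(X')$ is nonempty of dimension at least $\varphi_i$, because $d\geq3$ \cite[Th\'eor\`eme 2.1]{DM}. Taking joins gives $\dim\FF_k(X)\geq\varphi_i$.

Next take $h=\lfloor\frac{n-1}2\rfloor$. Each point of $X'$ gives an $h$-plane in $X$, and $X'$ is finite for $n$ odd and a curve for $n$ even. The $k$-planes in these $h$-planes form a family of dimension $\beta\geq0$.
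\end{proof}

In the remaining proofs we assume \eqref{star} and bound $\dim B$. By Theorem~\ref{master}(1) we need only treat the case $\sigma_0+\sigma_1>N$, in which $d\leq u<n$ and \eqref{mastereq} holds. Implied constants depend only on $k$. Put
$$\gamma_i=i+\frac1{i+2}=\frac{(i+1)^2}{i+2}.$$

\begin{proof}[Proof of Theorem~\ref{thmA}]
Put $\varepsilon=d^{-1/(k+1)}$. Let $i$ be the least element of $\{1,\dots,k\}$ with $n\leq d^{\gamma_i}$, and let $i=k$ if there is none. Then $n>d^{\gamma_{i-1}}$; for $i=1$ this holds because $n>d$. Hence $d^{i-1}\leq\varepsilon n$. If $i=k$, then $\eta_i=0$. If $i<k$, then $\eta_i=O(d^{-1/(i+2)})$. In both cases $\eta_iu=O(\varepsilon n)$.

The function $u\mapsto(i-\frac{k-1}{2})u-\min\{u,\theta_i\}$ is convex, so its maximum on $[0,n]$ is attained at an endpoint. As $\beta_0\leq\frac{k+1}2n$, inequality \eqref{mastereq} gives
$$\dim B\leq\max\{\beta_0,\ in,\ (i+1)n-\theta_i\}+O(\varepsilon n).$$
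The three entries differ from $\beta$, $\varphi_{i-1}$ and $\varphi_i$, respectively, by $O(d^{i-1})=O(\varepsilon n)$. So $\dim B\leq\Phi+O(\varepsilon n)$. The lower bound for $D(n,d,k)$ is Lemma~\ref{fermat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We show that $\sigma_0+\sigma_1>N$ implies
$$\dim B<\beta_0-\tfrac{k-1}2\leq\beta.$$
All the assertions then follow from Theorem~\ref{master}(1) and Lemma~\ref{fermat}. In both cases we use \eqref{mastereq} with $i=a$.

(1) Let $k=2a$. Take $C'_k=C+a$, with $C>0$ to be chosen, and put $\varepsilon=Cd^{-1/(a+1)}$. The hypothesis forces $C'_kd^{-1/(a+1)}<1$, so $\varepsilon<1$. Since
$$\theta_a\geq\frac{(d-1)^a}{a!}\geq\Bigl(1-\frac ad\Bigr)\frac{d^a}{a!},$$
it also gives $u<n\leq2(1-\varepsilon)\theta_a$. Therefore $\min\{u,\theta_a\}\geq\frac12(1+\varepsilon)u$. From $n\leq2d^a$ we get $\eta_a=O(d^{-1/(a+1)})$, with a constant independent of $C$. Choose $C>2(k-1)$ so large that $\eta_a\leq\varepsilon/4$. As $u\geq d$,
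$$\dim B\leq\beta_0+\Bigl(\frac12+\eta_a\Bigr)u-\frac{1+\varepsilon}{2}\,u\leq\beta_0-\frac{\varepsilon u}4\leq\beta_0-\frac C4<\beta_0-\frac{k-1}{2}.$$

(2) Let $k=2a+1$, so that $n\leq c_kd^{\gamma_a}$. Then
$$\eta_a=O\bigl(c_k^{1/(a+1)}d^{-1/(a+2)}\bigr),\qquad\eta_an=O\bigl(c_k^{1+1/(a+1)}d^a\bigr).$$
Choose $c_k$ so small that the hypothesis forces $\eta_a\leq\frac12$, $\eta_an\leq\frac12\theta_a$ and $d>k$. Then $\eta_au\leq\frac12\min\{u,\theta_a\}$. Both $u$ and $\theta_a$ are at least $d-1$, so
$$\dim B\leq\beta_0+\eta_au-\min\{u,\theta_a\}\leq\beta_0-\frac{d-1}{2}<\beta_0-\frac{k-1}{2}.\qedhere$$
\end{proof}

\end{document}
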